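\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}

\begin{center}
{\large \bf A parametrization of all Markov chains with a given $Q$-matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feller's construction problem asks for all transition functions on a countable set
with a given derivative $Q$ at time zero.
A recursion is given which produces each of them exactly once.
The exit boundary is arbitrary, the matrix need not be conservative,
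and finitely many states may be instantaneous.
For a stable conservative matrix the parameters are free:
they are a sequence of $[0,1]$-valued functions on the exit boundary.
As an application, the finite sections of the resolvents
which solve the backward equation are characterized by explicit inequalities.
\end{abstract}

\section{Introduction}

Feller \cite{F40} constructed the minimal Markov chain with given finite jump rates,
and Doob \cite{Doob} showed that there are further chains with the same rates
when the minimal one explodes.
The {\em construction problem}, which goes back to Feller \cite{F57}, is to find them all.
Its explicit solutions have been obtained under assumptions
which make the boundary of the minimal chain small;
see the monographs \cite{And} and \cite{Yang}.

Our purpose is to give a solution (Theorem \ref{main})
which needs no assumption on the boundary.
When $Q$ is stable and conservative and $B$ is its exit boundary, it is a correspondence
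\begin{align}
\{ \text{transition functions with $P'(0)=Q$} \}
\ \longleftrightarrow \
\{ (\gamma_1,\gamma_2,\ldots) : \ \gamma_n : B \to [0,1] \} .
\label{eq: rough}
\end{align}
The measurable functions $\gamma_n$ are subject to
no compatibility, integrability or convergence condition.
The correspondence is one-to-one if we set $\gamma_n=0$
wherever the recursion multiplies it by zero.
The first $n$ parameters give the upper left $n \times n$ section
of the resolvent at the point $1$ exactly.
In these respects \eqref{eq: rough} resembles
Schur's parametrization \cite{Schur} of bounded analytic functions.

The chain is built up by revealing its states one at a time.
Suppose that we know where it first enters $\{1,\ldots,n-1\}$
after leaving through a boundary point $a$.
Some of these returns are then declared to pass first through the state $n$,
and $\gamma_n(a)$ is their mass divided by the largest mass which is possible.
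We do this for the chain killed at rate one.
The time needed by the states not yet revealed
is then accounted for in the mass sent to the cemetery.
This is why the recursion can always be continued and always has a limit.

We comment on earlier works.
Feller \cite{F57} treated finite boundaries
and chains which satisfy both Kolmogorov equations.
Reuter \cite{R59} solved the problem for a single exit,
and Williams \cite{W64} and Chung \cite{Chung} for finitely many exits.
Dynkin \cite{Dyn} studied boundary conditions for countably many exits.
Yang \cite{Yang} allowed finitely many exits
together with finitely many non-conservative states.
For one instantaneous state,
existence and uniqueness were studied by Chen--Renshaw \cite{CR}.

The closest work is the approximation method of Wang for birth and death processes
(see \cite{WY}), which Hou--Guo \cite{HG} extended to general stable chains.
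There a chain is represented as a limit of chains
which return instantly from the boundary to finite sets,
with return distributions linked by compatibility equations.
Our relation \eqref{eq: rec} is a discounted form of those equations,
and the idea of describing a chain by such distributions is theirs.
What we add is a bijection with the freely chosen solutions of the discounted equations,
its extension to non-conservative and instantaneous states,
and the description of the finite sections (Theorem \ref{sections}).
The approximation of a chain by its traces on finite sets
is due to Williams \cite{W66} and Freedman \cite{Fr}.

Two limitations should be stated.
We do not treat infinitely many instantaneous states.
Also, the backward equation is a simple condition on our parameters,
but we have no equally simple condition for honesty or for the forward equation.

The plan is as follows.
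Section \ref{sec: main} describes the recursion and states the results.
Section \ref{sec: ex} gives three examples.
Section \ref{sec: lem} contains two preliminary results,
and Section \ref{sec: proof} contains the proofs of the theorems.

\section{Construction theorem} \label{sec: main}

\subsection{Notations about transition functions}

Let $E=\{1,2,\ldots\}$ and $F_n=\{1,\ldots,n\}$. The symbol $0$ denotes a cemetery.
A {\em transition function} is a semigroup $P(t)=(p_{ij}(t))$
of substochastic matrices on $E$ such that $p_{ii}(t)\to 1$ as $t \downarrow 0$.
Its resolvent is
\begin{align}
\Psi(\lambda)=(\psi_{ij}(\lambda))=\int_0^\infty \e^{-\lambda t}P(t) \d t ,
\quad \lambda>0 ,
\end{align}
and we write $R=\Psi(1)$.
We use the following classical facts; see \cite[Chapters 1 and 2]{And}.
A family of non-negative matrices $\Psi(\lambda)$
is the resolvent of a transition function if and only if
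$\lambda\Psi(\lambda)1\le 1$, the resolvent equation holds,
and $\lambda\psi_{ii}(\lambda)\to1$ as $\lambda\to\infty$ for every $i$.
In this case
\begin{align}
p_{ij}'(0)=\lim_{\lambda\to\infty}\lambda(\lambda\psi_{ij}(\lambda)-\delta_{ij}) ,
\label{eq: deriv}
\end{align}
where the value $-\infty$ is allowed on the diagonal.

We fix a matrix $Q=(q_{ij})$ and put $q_i=-q_{ii}$. We assume the following:
\begin{description}
\item[(Q1)]
$0\le q_{ij}<\infty$ for $i\neq j$, and $\sum_{j\neq i}q_{ij}\le q_i\le\infty$;
\item[(Q2)]
the set $I=\{i: q_i=\infty\}$ is finite.
\end{description}
Condition {\bf (Q1)} is satisfied by the derivative of every transition function.
We number the states so that $I=F_r$, where $r\ge0$.
We call $Q$ {\em stable} if $r=0$.
A {\em $Q$-function} is a transition function with $P'(0)=Q$.
If $Q$ is stable, the backward equation $P'=QP$ is equivalent to
$(\lambda-Q)\Psi(\lambda)={\rm Id}$ for all $\lambda>0$.

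Set
\begin{align}
d_i=q_i-\sum_{j\neq i}q_{ij} \quad (i\notin I), \qquad
N=\{i\notin I: d_i>0\} .
\end{align}
A stable matrix is {\em conservative} if $N=\emptyset$.
For $i\in I$ we adopt the convention $d_i=1$.
Any term with the factor $d_i$ is understood to vanish when $d_i=0$.

\subsection{The exit space and return kernels}

Let $\{X,(\bP_i)_{i \in E}\}$ be the minimal chain, with the states of $I$ made into traps.
It stays at $i\notin I$ for an exponential time of rate $q_i$.
It then jumps to $k$ with probability $q_{ik}/q_i$,
or disappears with probability $d_i/q_i$.
Let $Y_0,Y_1,\ldots$ be the successive states.
Let $\zeta$ be the time of disappearance or explosion, with $\zeta=\infty$ if neither occurs.
Put
\begin{align}
T_n=\inf\{t \in [0,\zeta) : X(t)\in F_n\} , \qquad \inf\emptyset=\infty .
\end{align}

Let $B_\infty$ be the set of sequences $y=(y_k)_{k\ge0}$ in $E$,
equipped with the $\sigma$-field of shift-invariant measurable sets,
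and let $B=B_\infty\sqcup N$.
On $\{\zeta<\infty\}$ we define the {\em exit point} $Z\in B$ as follows:
$Z=(Y_k)_{k \ge 0}$ if the chain explodes, and $Z=i$ if it disappears from the state $i$.
On $\bar B=B\sqcup I$ we use the finite measure
\begin{align}
m=\sum_{i\in E}2^{-i}\,\bP_i(\zeta<\infty,\ Z\in\cdot\,)+\sum_{b\in I}\delta_b ,
\end{align}
and we identify functions which agree $m$-a.e.
Every point of $N\cup I$ has positive mass.
The space $(B_\infty,m)$ is a measure-theoretic model of the exit boundary,
in the manner of Blackwell \cite{Bl}. No topology on it will be needed.

\begin{Def}
Let $n\ge r$. A {\em return kernel of order $n$} is a measurable function
$\kappa:\bar B\times\{0,\ldots,n\}\to[0,\infty]$ with the following properties.
For $a\in B$, $\kappa(a,\cdot)$ is a probability vector.
For $b\in I$, $\kappa(b,j)<\infty$ for $j\neq b$, and $\kappa(b,b)=\infty$.
\end{Def}

To a return kernel $\kappa_n$ of order $n$ we attach the probability vectors
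$H_n(i,\cdot)$, $i\in E$, given by
\begin{align}
H_n(i,j)=\bE_i[\e^{-T_n};T_n<\infty, X(T_n)=j]
+\bE_i[\e^{-\zeta}\kappa_n(Z,j);T_n=\infty,\zeta<\infty]
\label{eq: H}
\end{align}
for $j\in F_n$, and $H_n(i,0)=1-\sum_{j\in F_n}H_n(i,j)$.
We also attach the rates
\begin{align}
w_n(i,j)=\sum_{k\neq i}q_{ik}H_n(k,j)+d_i\kappa_n(i,j)+1_{\{j=0\}} ,
\quad i\in F_n,\ 0\le j\le n,\ j\neq i .
\label{eq: w}
\end{align}
We call $\kappa_n$ {\em admissible} if these rates are finite, which is automatic if $Q$ is stable.
In this case we define a matrix $A_n$ on $F_n$ by
\begin{align}
A_n(i,j)=-w_n(i,j) \quad (j\neq i), \qquad
A_n(i,i)=\sum_{0\le j\le n,\ j\neq i}w_n(i,j) .
\label{eq: A}
\end{align}
Its row sums are $w_n(i,0)\ge1$, so that it is invertible.
For $i \in F_n \setminus I$ and $j \in F_n$, the definition can be rewritten as
\begin{align}
A_n(i,j)=(1+q_i)\delta_{ij}-\sum_{k\neq i}q_{ik}H_n(k,j)-d_i\kappa_n(i,j) .
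\label{eq: Astable}
\end{align}

\subsection{The recursion}

A {\em parameter} consists of an admissible return kernel $\kappa_r$ of order $r$
and measurable functions $\gamma_n:\bar B\to[0,1]$, $n>r$.
If $Q$ is stable, then $\kappa_0(a,0)=1$ is the only choice,
and a parameter is just a sequence $(\gamma_n)_{n\ge1}$.

Let $n>r$ and suppose that $\kappa_{n-1}$ has been defined. Put
\begin{align}
\pi_n(j)&=H_{n-1}(n,j) , \qquad 0\le j<n , \\
M_n(a)&=\min\Big\{\frac{\kappa_{n-1}(a,j)}{\pi_n(j)} : 0\le j<n,\ \pi_n(j)>0\Big\} ,
\qquad \theta_n(a)=\gamma_n(a)M_n(a) .
\end{align}
Because of the holding time at $n$, we have $\pi_n(0)\ge1/(1+q_n)$, and hence $M_n$ is finite.
We define a return kernel of order $n$ by
\begin{align}
\kappa_n(a,j)=\kappa_{n-1}(a,j)-\theta_n(a)\pi_n(j) \quad (0\le j<n) ,
\qquad \kappa_n(a,n)=\theta_n(a) .
\label{eq: rec}
\end{align}
The parameter is called {\em normalized} if $\gamma_n=0$ on $\{M_n=0\}$ for all $n>r$.
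Normalizing a parameter does not change the kernels.
We write $\kappa_\infty(a,j)$ for the decreasing limit of $\kappa_n(a,j)$ as $n \to \infty$.

\subsection{Statement of the theorems}

Every parameter gives rise to a Markov chain.

\begin{Prop} \label{exist}
For any parameter, all the kernels $\kappa_n$ are admissible,
and there is a unique transition function $P$ such that
\begin{align}
R|_{F_n\times F_n}=A_n^{-1} \quad \text{for all $n>r$}.
\label{eq: R}
\end{align}
Its resolvent is the entrywise limit
$\Psi(\lambda)=\lim_{n}(A_n+\lambda-1)^{-1}$.
Its derivative at zero is given by
\begin{align}
p_{ij}'(0)&=q_{ij}+d_i\kappa_\infty(i,j) && \text{if $i\notin I$ or $j\neq i$},
\label{eq: Q1} \\
-p_{bb}'(0)&=\sum_{k\neq b}q_{bk}+\sum_{0 \le j \le r,\ j\neq b}\kappa_r(b,j)
+\sum_{n>r}\theta_n(b)\pi_n(b) && \text{if $b\in I$}.
\label{eq: Q2}
\end{align}
\end{Prop}

Thus $P$ is a $Q$-function exactly when the following conditions hold:
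\begin{description}
\item[(C1)]
$\kappa_\infty(i,j)=0$ for all $i\in N\cup I$ and $j\in E$, except for $i=j\in I$;
\item[(C2)]
$\sum_{k\neq b}q_{bk}+\sum_{n>r}\theta_n(b)\pi_n(b)=\infty$ for all $b\in I$.
\end{description}

\begin{Thm}[construction theorem] \label{main}
Suppose that {\bf (Q1)} and {\bf (Q2)} hold.
Then \eqref{eq: R} defines a bijection
from the set of normalized parameters satisfying {\bf (C1)} and {\bf (C2)}
onto the set of all $Q$-functions.
\end{Thm}

In the most studied case both conditions disappear.

\begin{Cor} \label{free}
Suppose that $Q$ is stable.
Then the $Q$-functions which satisfy the backward equation correspond bijectively
to the normalized sequences of measurable functions $\gamma_n:B_\infty\to[0,1]$, $n\ge1$,
extended by zero on $N$.
If $Q$ is also conservative, these are all the $Q$-functions.
\end{Cor}

We can also decide which finite matrices occur as sections of their resolvents.
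Let $Q$ be stable and fix $n\ge1$. For $i,j\in F_n$ put
\begin{align}
A^0(i,j)=(1+q_i)\delta_{ij}-\sum_{k\neq i}q_{ik}\bE_k[\e^{-T_n};T_n<\infty, X(T_n)=j] ,
\end{align}
and let $g_i$ be the density with respect to $m$ of the finite measure
\begin{align}
\sum_{k>n}q_{ik}\bE_k[\e^{-\zeta};T_n=\infty,\ \zeta<\infty,\ Z\in\cdot\,]
\quad \text{on $B_\infty$}.
\end{align}

\begin{Thm}[finite sections] \label{sections}
Suppose that $Q$ is stable, and let $G$ be a real matrix on $F_n$.
Then the following are equivalent:
\begin{enumerate}
\item
$G=R|_{F_n\times F_n}$ for some $Q$-function satisfying the backward equation;
\item
$G$ is invertible and, for every real matrix $C$ on $F_n$,
\begin{align}
\sum_{i,j\in F_n}C(i,j)\,(A^0-G^{-1})(i,j)
\le\int_{B_\infty}\max_{j\in F_n}\Big(\sum_{i\in F_n}C(i,j)g_i\Big)^+\d m .
\label{eq: support}
\end{align}
\end{enumerate}
In particular, the inverses of the possible sections form a compact convex set.
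\end{Thm}

The proofs of these four statements are postponed to Section \ref{sec: proof}.

\begin{Rem}
The point $1$ may be replaced by any $\lambda>0$,
by applying the results to $Q/\lambda$.
\end{Rem}

\section{Examples} \label{sec: ex}

\subsection{The explosive pure birth process}

Let $q_{i,i+1}=q_i\in(0,\infty)$ with $\sum_i1/q_i<\infty$.
Measurable functions on $B$ are a.e. constant, so the $\gamma_n$ are numbers.
Put $x_n=\prod_{k\ge n}q_k/(1+q_k)$. Then
\begin{align}
\pi_n(j)=x_n\kappa_{n-1}(j)+(1-x_n)1_{\{j=0\}} .
\end{align}
Put $s_n=\prod_{k\le n}(1-\theta_kx_k)>0$ and $\alpha_n=\theta_n/s_n$.
The recursion \eqref{eq: rec} gives
\begin{align}
\kappa_n(j)=s_n\alpha_j \quad (1\le j\le n) , \qquad
\kappa_n(0)=s_n\Big(1-\sum_{k\le n}\alpha_k(1-x_k)\Big) .
\end{align}
The constraint $0\le\theta_n\le M_n$ says precisely that $\kappa_n\ge0$.
Hence the $Q$-functions correspond to the sequences $\alpha_k\ge0$
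with $\sum_k\alpha_k(1-x_k)\le1$.
This is the classical answer \cite{R59}:
$\alpha$ is the measure of jumps from infinity, and its total mass may be infinite.

\subsection{A chain with a continuum of exits}

Let $E$ be the rooted binary tree, numbered generation by generation.
From a vertex $v$ of generation $|v|$, the chain jumps to each child at rate $2^{|v|}$.
Modulo null sets, $B$ is the space $\{0,1\}^{\mathbb N}$ of ends with the fair coin measure.
It has no atoms, so the formulas for finitely or countably many exits do not apply.
Here
\begin{align}
\pi_n(j)=x_n\langle\kappa_{n-1}(\cdot,j)\rangle_n+(1-x_n)1_{\{j=0\}} ,
\qquad x_n=\prod_{k\ge|n|}(1+2^{-k-1})^{-1} ,
\end{align}
where $\langle\cdot\rangle_n$ is the average over the ends which pass through the vertex $n$.
By Corollary \ref{free}, all $Q$-functions are obtained by inserting
arbitrary Borel functions $\gamma_n:\{0,1\}^{\mathbb N}\to[0,1]$ into the recursion.

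\subsection{Kolmogorov's matrix}

Let $q_1=\infty$. For $k\ge2$, let $q_{1k}=1$ and $q_{k1}=q_k\in(0,\infty)$,
where $\sum_{k\ge2}1/q_k<\infty$.
Then $r=1$ and $m(B)=0$.
The initial kernel is a number $c=\kappa_1(1,0)\ge0$, and it is always admissible.
Each $\pi_n$ is concentrated on $\{0,1\}$, so $\kappa_\infty(1,n)=\theta_n(1)$ for $n \ge 2$.
Thus {\bf (C1)} forces $\theta_n(1)=0$, while {\bf (C2)} holds automatically.
The $Q$-functions therefore form a one-parameter family,
indexed by the killing rate $c$ at the instantaneous state; compare \cite{R69}.

\section{Preliminary results} \label{sec: lem}

\subsection{Resolvents and their finite sections}

We say that a square matrix is {\em of class $\mathcal M$}
if it is bounded on $\ell^\infty$, its off-diagonal entries are non-positive,
and its row sums are at least $1$.
For such a matrix $L$ and $s>-1$, the Neumann series shows that
$(L+s)^{-1}$ is non-negative with row sums at most $1/(1+s)$,
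and that $(L+s)^{-1}(i,i)\ge1/(L(i,i)+s)$.

Split $L$ according to a finite set $F$ of indices and its complement, and put
\begin{align}
L=\begin{pmatrix}L_1&-U\\-V&L_2\end{pmatrix} , \qquad
S=L_1-UL_2^{-1}V , \qquad
K=\begin{pmatrix}{\rm Id}\\L_2^{-1}V\end{pmatrix} .
\label{eq: block}
\end{align}
Since $L_21\ge V1$, the matrix $K$ is substochastic, and so $S$ is of class $\mathcal M$.
Computing $LK$, we find
\begin{align}
S=(L^{-1}|_{F\times F})^{-1} , \qquad K=L^{-1}(\cdot,F)\,S .
\label{eq: block2}
\end{align}

The next proposition is a resolvent form of the approximation by traces
in \cite{W66} and \cite{Fr}.
We include a proof, since we need this exact form.

\begin{Prop} \label{trace}
A matrix $R$ on $E$ equals $\Psi(1)$ for some transition function $P$
if and only if, for all large $n$,
the section $R|_{F_n\times F_n}$ has an inverse $S_n$ of class $\mathcal M$.
In this case $P$ is unique, the condition holds for all $n \ge 1$, and we have the following:
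\begin{enumerate}
\item
the matrix $K_n=R(\cdot,F_n)S_n$ is substochastic;
\item
$(S_n+\lambda-1)^{-1}\to\Psi(\lambda)$ entrywise for all $\lambda>0$;
\item
$\delta_{ij}-S_n(i,j)\to p_{ij}'(0)$ for all $i,j \in E$.
\end{enumerate}
\end{Prop}

\begin{proof}
Uniqueness follows from $\Psi(\lambda)=\sum_{k\ge0}(1-\lambda)^kR^{k+1}$ for $0<\lambda<2$.

{\bf Step 1: necessity.}
For $\mu>0$ the matrix $L_\mu=1+\mu-\mu^2\Psi(\mu)$ is of class $\mathcal M$.
The resolvent equation gives
\begin{align}
L_\mu^{-1}=\frac1{1+\mu}+\Big(\frac\mu{1+\mu}\Big)^2\Psi\Big(\frac\mu{1+\mu}\Big)
\longrightarrow R \quad \text{as $\mu\to\infty$}.
\end{align}
Apply \eqref{eq: block2} to $L_\mu$ and $F_n$, and pass to a subsequence.
We obtain a substochastic matrix $K$ with $R(\cdot,F_n)=K\,R|_{F_n\times F_n}$.
Suppose that $f$ is supported on $F_n$ and that $Rf=0$ on $F_n$.
Then $Rf=0$ everywhere, so $\Psi(\lambda)f=0$ for all $\lambda$,
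and $f=\lim_{\lambda \to \infty}\lambda\Psi(\lambda)f=0$.
Thus the section is invertible.
Its inverse is a limit of matrices of class $\mathcal M$, and so belongs to that class.

{\bf Step 2: construction of the resolvent.}
Suppose now that the condition holds, and consider only large $n$.
Assertion 1 follows from \eqref{eq: block2} with $L=S_l$, $l>n$.
Write
\begin{align}
S_{n+1}=\begin{pmatrix}S'&-u\\-v&a\end{pmatrix} ,
\quad \text{so that} \quad S_n=S'-\frac{uv}a .
\label{eq: schur}
\end{align}
Put $s=\lambda-1$, and let $\Psi_n(\lambda)=(S_n+s)^{-1}$, extended by zero to $E\times E$.
Then
\begin{align}
\Psi_{n+1}(\lambda)|_{F_n\times F_n}=\Big(S_n+s+\frac{s\,uv}{a(a+s)}\Big)^{-1} .
\end{align}
All these inverses are non-negative, and $uv\ge0$.
Hence, on $F_n\times F_n$, we have $\Psi_{n+1}(\lambda)\ge\Psi_n(\lambda)$ if $\lambda\le1$,
and the reverse inequality if $\lambda\ge1$.
Therefore $\Psi(\lambda)=\lim_n\Psi_n(\lambda)$ exists.
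It satisfies $\lambda\Psi(\lambda)1\le1$ and $\Psi(1)=R$.
Since $\Psi_n(\lambda)\le\Psi_n(\lambda\wedge1)\le\Psi(\lambda\wedge1)$,
the resolvent equation passes to the limit by dominated convergence.
In particular, if $f$ is bounded and $h=Rf$, then
\begin{align}
\lambda\Psi(\lambda)h-h=\Psi(\lambda)(h-f) .
\label{eq: res}
\end{align}

{\bf Step 3: continuity at time zero.}
Fix $i$. Let $D_n(\lambda)$ be the inverse of the matrix
obtained from $S_n+s$ by deleting the $i$-th row and column.
For $k\in F_n\setminus\{i\}$ we have
\begin{align}
\Psi_n(\lambda)(i,k)
=\Psi_n(\lambda)(i,i)\sum_{l\in F_n\setminus\{i\}}(-S_n(i,l))D_n(\lambda)(l,k) .
\label{eq: exc}
\end{align}
As $D_n(\lambda)$ decreases in $\lambda$, it follows that
$\psi_{ik}(\lambda)\le\psi_{ii}(\lambda)R(i,k)/R(i,i)$ for $\lambda\ge1$.
Take $h=K_n(\cdot,i)$. Then $0\le h\le1$ and $h=1_{\{i\}}$ on $F_n$.
By \eqref{eq: res},
\begin{align}
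1=\lim_{\lambda\to\infty}\lambda\Psi(\lambda)h(i)
\le\Big(1+\sum_{k>n}\frac{R(i,k)}{R(i,i)}\Big)
\liminf_{\lambda\to\infty}\lambda\psi_{ii}(\lambda) .
\end{align}
Letting $n\to\infty$, we get $\lambda\psi_{ii}(\lambda)\to1$.
Thus $\Psi$ is the resolvent of a transition function, and Assertion 2 holds.
Moreover, \eqref{eq: res} now yields
\begin{align}
\lim_{\lambda\to\infty}\lambda(\lambda\Psi(\lambda)h-h)(i)=h(i)-f(i)
\quad \text{for $h=Rf$ with $f$ bounded}.
\label{eq: gen}
\end{align}

{\bf Step 4: the derivative.}
By \eqref{eq: schur}, the numbers $\delta_{ij}-S_n(i,j)$ decrease to a limit $q^*_{ij}$.
Apply \eqref{eq: gen} to $h=K_n(\cdot,j)$, for which $f=S_n(\cdot,j)$ on $F_n$.
Since $h\ge1_{\{j\}}$, with equality on $F_n$,
formula \eqref{eq: deriv} gives $p_{ij}'(0)\le\delta_{ij}-S_n(i,j)$.
Hence $p_{ij}'(0)\le q^*_{ij}$.

For the reverse inequality on the diagonal, we may assume that $q^*_{ii}$ is finite.
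Then $\psi_{ii}(\lambda)\ge1/(\lambda-q^*_{ii})$, and so $p_{ii}'(0)\ge q^*_{ii}$.
For $j\neq i$, take $k=j$ in \eqref{eq: exc} and keep only the term $l=j$.
By block inversion, $\Psi_n(\lambda)(i,i)D_n(\lambda)(j,j)$
is the principal minor of $\Psi_n(\lambda)$ on $\{i,j\}$.
Letting $n\to\infty$, we obtain
\begin{align}
\psi_{ij}\ge q^*_{ij}\,(\psi_{ii}\psi_{jj}-\psi_{ij}\psi_{ji}) .
\end{align}
Multiplying by $\lambda^2$ and letting $\lambda\to\infty$, we get $p_{ij}'(0)\ge q^*_{ij}$.
\end{proof}

\subsection{Boundary values}

The following lemma is a variant of Blackwell's representation
of bounded harmonic functions \cite{Bl}.
Fix $n\ge r$. For a function $g$ on $F_n$ and a bounded measurable function $\phi$ on $B$, put
\begin{align}
W=\e^{-T_n}g(X(T_n))1_{\{T_n<\infty\}}
+\e^{-\zeta}\phi(Z)1_{\{T_n=\infty,\,\zeta<\infty\}} .
\end{align}
We consider the equations
\begin{align}
h=g \ \text{on $F_n$}, \qquad
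(1+q_i)h(i)=\sum_{k\neq i}q_{ik}h(k)+d_i\phi(i) \ \text{for $i>n$}.
\label{eq: dir}
\end{align}

\begin{Lem} \label{bv}
\begin{enumerate}
\item
The function $h(i)=\bE_i[W]$ satisfies \eqref{eq: dir},
and $h(y_k)\to\phi(y)$ for $m$-a.e. $y\in B_\infty$.
\item
Let $\phi$ be a bounded function given on $N$ only,
and let $h$ be a bounded solution of \eqref{eq: dir}.
Then $\phi(y):=\lim_kh(y_k)$ exists for $m$-a.e. $y\in B_\infty$,
and with this extension of $\phi$ we have $h(i)=\bE_i[W]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\tau_k$ be the time of the $k$-th transition, counting disappearance as a transition.
We set $\tau_0=0$, and $\tau_k=\infty$ if there is no $k$-th transition.
Put $W_k=\e^{-\tau_k}h(Y_k)$ on $\{\tau_k<T_n\wedge\zeta\}$, and $W_k=W$ otherwise.
This definition uses only the values of $\phi$ on $N$.
Let $\Gamma$ be the event that the chain explodes and $T_n=\infty$.
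Off $\Gamma$ we have $W_k\to W$.

In the first case, the Markov property and the shift invariance of $\phi$ show that
$W_k$ is the conditional expectation of $W$ given the first $k$ transitions.
Taking $k=1$ gives \eqref{eq: dir}.
By martingale convergence, $h(Y_k)\to\phi(Z)$ a.s. on $\Gamma$.

In the second case, \eqref{eq: dir} says that $(W_k)$ is a bounded martingale.
Hence $h(Y_k)$ converges a.s. on $\Gamma$, and $h(i)=\bE_i[\lim_k W_k]=\bE_i[W]$.

It remains to pass from $\Gamma$ to $B_\infty$.
An exploding path never visits $I$, and it a.s. visits every other state only finitely often.
So one of its shifts lies in $\Gamma$.
By the Markov property, a shift-invariant statement which holds a.s. on $\Gamma$
under every $\bP_i$ therefore holds $m$-a.e. on $B_\infty$.
\end{proof}

Apply the first assertion to \eqref{eq: H}, and sum over $j \in F_n$ to treat the index $0$.
For any return kernel $\kappa_n$ we obtain
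\begin{align}
(1+q_i)H_n(i,j)=\sum_{k\neq i}q_{ik}H_n(k,j)+d_i\kappa_n(i,j)+1_{\{j=0\}} ,
\quad i>n,\ 0\le j\le n .
\label{eq: first}
\end{align}

\section{Proofs of the theorems} \label{sec: proof}

\subsection{From a parameter to a transition function}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $n>r$. In the definition of $H_{n-1}(k,j)$, apply the strong Markov property at $T_n$.
On $\{T_n=\infty\}$, substitute
$\kappa_{n-1}(\cdot,j)=\kappa_n(\cdot,j)+\kappa_n(\cdot,n)\pi_n(j)$.
This gives
\begin{align}
H_{n-1}(k,j)=H_n(k,j)+H_n(k,n)\pi_n(j) , \quad k\in E ,
\label{eq: Hrec}
\end{align}
first for $1\le j<n$, and then for $j=0$ by summation.
By \eqref{eq: w} and \eqref{eq: rec}, it follows that
\begin{align}
w_{n-1}(i,j)=w_n(i,j)+w_n(i,n)\pi_n(j) , \quad i\in F_{n-1},\ 0\le j<n,\ j\neq i .
\label{eq: wrec}
\end{align}
Since $\pi_n(0)>0$ and $q_n<\infty$, we see by induction that $\kappa_n$ is admissible.

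Next take $i=n$ in the identity \eqref{eq: first} of order $n-1$,
and insert \eqref{eq: Hrec} and \eqref{eq: rec}. We get
\begin{align}
(1+q_n)\pi_n(j)
=w_n(n,j)+\Big(\sum_{k\neq n}q_{nk}H_n(k,n)+d_n\kappa_n(n,n)\Big)\pi_n(j) .
\end{align}
By \eqref{eq: Astable}, this means that
\begin{align}
\pi_n(j)=w_n(n,j)/A_n(n,n) , \quad 0\le j<n .
\label{eq: pi}
\end{align}
Formulae \eqref{eq: wrec} and \eqref{eq: pi} show that, for $i,j\in F_{n-1}$,
\begin{align}
A_{n-1}(i,j)=A_n(i,j)-\frac{A_n(i,n)A_n(n,j)}{A_n(n,n)} ;
\end{align}
on the diagonal one sums \eqref{eq: wrec} over $j\neq i$.
By \eqref{eq: block2}, the matrices $A_n^{-1}$ are the sections of a single matrix $R$.
Each $A_n$ is of class $\mathcal M$.
Hence Proposition \ref{trace} gives $P$ and the formula for $\Psi(\lambda)$,
and it shows that $p_{ij}'(0)=\lim_n(\delta_{ij}-A_n(i,j))$.

Let us compute this limit. Suppose that $i\notin I$ or $j\neq i$.
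For $n\ge l:=\max\{i,j,r\}$ we have
\begin{align}
\delta_{ij}-A_n(i,j)=q_{ij}+\sum_{k>n}q_{ik}H_n(k,j)+d_i\kappa_n(i,j) .
\end{align}
By \eqref{eq: Hrec}, we have $H_n(k,j)\le H_l(k,j)$.
So the middle term is at most the tail of a convergent series, and \eqref{eq: Q1} follows.
For $b\in I$ we have
\begin{align}
A_n(b,b)-1=\sum_{k\neq b}q_{bk}(1-H_n(k,b))+\sum_{0 \le j \le n,\ j\neq b}\kappa_n(b,j) .
\end{align}
The first sum increases to $\sum_{k\neq b}q_{bk}$.
By \eqref{eq: rec}, the second sum increases by $\theta_n(b)\pi_n(b)$ at the $n$-th step.
This proves \eqref{eq: Q2}.
\end{proof}

\subsection{From a transition function to a parameter}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exist}, a parameter yields a $Q$-function
if and only if it satisfies {\bf (C1)} and {\bf (C2)}.

{\bf Step 1: injectivity.}
The matrix $R$ determines all the $A_n$ and $w_n$, $n\ge r$,
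and hence all the $\pi_n$ by \eqref{eq: pi}.
Since $H_l(k,\cdot)=\delta_k$ for $l\ge k$,
it determines all the $H_n$ by downward induction in \eqref{eq: Hrec}.
We now recover $\kappa_n(a,\cdot)$ as follows.
For $a\in B_\infty$ we use the first assertion of Lemma \ref{bv}.
For $a\in N\setminus F_n$ we use \eqref{eq: first}.
For $a\in(N\cap F_n)\cup I$, formula \eqref{eq: w} gives the entries with $j\neq a$,
and the definition of a return kernel gives the remaining one.
Thus $R$ determines $\kappa_r$ and all the $\theta_n$ and $M_n$.
It therefore determines the normalized parameter.

{\bf Step 2: the kernels of a given $Q$-function.}
Let $P$ be a $Q$-function, and take $S_n$ and $K_n$ from Proposition \ref{trace}.
For $n\ge r$ put $K_n(\cdot,0)=1-\sum_{j\in F_n}K_n(\cdot,j)$; in particular $K_0(\cdot,0)=1$.
For $i \in F_n$ put
\begin{align}
\tilde w_n(i,j)=-S_n(i,j) \quad (j\in F_n\setminus\{i\}) , \qquad
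\tilde w_n(i,0)=\sum_{j\in F_n}S_n(i,j) .
\end{align}

Let $i\notin I$, and let $h=Rf$ with $f$ bounded.
By \eqref{eq: gen} and \eqref{eq: deriv}, we have
\begin{align}
\Delta_i(h)&:=\lim_{\lambda\to\infty}\sum_{k\neq i}\lambda^2\psi_{ik}(\lambda)h(k)
-\sum_{k\neq i}q_{ik}h(k) \notag \\
&=(1+q_i)h(i)-f(i)-\sum_{k\neq i}q_{ik}h(k) .
\label{eq: Delta}
\end{align}
Note that
$\sum_{k\neq i}\lambda^2\psi_{ik}(\lambda)\le\lambda(1-\lambda\psi_{ii}(\lambda))\to q_i$.
If $0\le h\le1$, Fatou's lemma applied to $h$ and to $1-h$
therefore gives $0\le\Delta_i(h)\le d_i$.
This applies to each $K_n(\cdot,j)$, $j\in F_n$, and to their sum.
Hence, for $i\in N$, there is a unique probability vector $\kappa_n(i,\cdot)$
on $\{0,\ldots,n\}$ such that
\begin{align}
d_i\kappa_n(i,j)=\Delta_i(K_n(\cdot,j)) , \quad j\in F_n .
\label{eq: kappaN}
\end{align}
For $i\notin N\cup I$ both sides of \eqref{eq: kappaN} vanish.

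Let $j\in F_n$. For $h=K_n(\cdot,j)$ the function $f$ vanishes off $F_n$.
So \eqref{eq: Delta} shows that $h$ solves \eqref{eq: dir}
with $g=1_{\{j\}}$ and $\phi=\kappa_n(\cdot,j)$ on $N$.
By Lemma \ref{bv}, the probability vector
\begin{align}
\kappa_n(y,\cdot)=\lim_{k\to\infty}K_n(y_k,\cdot)
\label{eq: kappaB}
\end{align}
exists for a.e. $y\in B_\infty$,
and the function $H_n$ attached to $\kappa_n$ by \eqref{eq: H} equals $K_n$.
Taking $i\in F_n\setminus I$ in \eqref{eq: Delta} and comparing with \eqref{eq: Astable},
we see that the $i$-th rows of $S_n$ and $A_n$ agree.

For $b\in I$ put $\kappa_n(b,b)=\infty$ and
\begin{align}
\kappa_n(b,j)=\tilde w_n(b,j)-1_{\{j=0\}}-\sum_{k\neq b}q_{bk}K_n(k,j) ,
\quad 0 \le j \le n,\ j\neq b .
\label{eq: kappaI}
\end{align}
We check that the series converges and that $\kappa_n(b,j)\ge0$.
If $j\ge1$, then \eqref{eq: gen} gives
$\lambda^2\Psi(\lambda)K_n(\cdot,j)(b)\to\tilde w_n(b,j)$.
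If $j=0$, put $h=\sum_{l\in F_n}K_n(\cdot,l)$. Then $h(b)=1$, and \eqref{eq: gen} gives
\begin{align}
\lambda^2\Psi(\lambda)(1-h)(b)\le\lambda(1-\lambda\Psi(\lambda)h(b))
\longrightarrow\tilde w_n(b,0)-1 .
\end{align}
In both cases Fatou's lemma yields the claim.
Thus $\kappa_n$ is an admissible return kernel, and $A_n=S_n$.

{\bf Step 3: the kernels obey the recursion.}
Let $n>r$ and put $\pi_n=H_{n-1}(n,\cdot)=K_{n-1}(n,\cdot)$.
For $1\le j<n$ we have
\begin{align}
K_{n-1}(\cdot,j)=K_n(\cdot,j)+K_n(\cdot,n)\pi_n(j) .
\label{eq: Krec}
\end{align}
Indeed, both sides are linear combinations of the first $n$ columns of $R$,
and they agree on $F_n$.
By summation, \eqref{eq: Krec} holds also for $j=0$.
The definitions \eqref{eq: kappaN} and \eqref{eq: kappaB} are linear in $K_n$.
So \eqref{eq: rec} holds on $B$ with $\theta_n=\kappa_n(\cdot,n)$.

If $I\neq\emptyset$, apply \eqref{eq: block} and \eqref{eq: block2} to $L=S_n$ and $F=F_{n-1}$.
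They show that $\pi_n=\tilde w_n(n,\cdot)/S_n(n,n)$,
and that the rates $\tilde w$ satisfy \eqref{eq: wrec}.
Together with \eqref{eq: kappaI} and \eqref{eq: Krec}, this gives \eqref{eq: rec} on $I$.

Since $\kappa_n\ge0$, we have $0\le\theta_n\le M_n$.
Put $\gamma_n=\theta_n/M_n$, with $0/0=0$.
We obtain a normalized parameter whose matrices are $A_n=S_n$.
Its transition function is therefore $P$.
As $P$ is a $Q$-function, the parameter satisfies {\bf (C1)} and {\bf (C2)}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Since $\Psi(\lambda)=R\,({\rm Id}+(1-\lambda)\Psi(\lambda))$,
the backward equation is equivalent to $(1-Q)R={\rm Id}$.
By \eqref{eq: Delta}, this says that every $\Delta_i$ vanishes on all columns of $R$.
By \eqref{eq: kappaN}, it says that $\kappa_n(i,\cdot)=\delta_0$ for all $i\in N$ and all $n$.
For a normalized parameter this is equivalent to $\gamma_n=0$ on $N$ for all $n$.
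In that case {\bf (C1)} holds automatically, and {\bf (C2)} is void.
\end{proof}

\subsection{The finite sections}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $\mathcal K_n$ be the set of return kernels of order $n$
which equal $\delta_0$ at every point of $N$.
We claim that every $\kappa_n\in\mathcal K_n$ is produced by the recursion
from a parameter which vanishes on $N$.
By induction, it suffices to find $\kappa_{n-1}\in\mathcal K_{n-1}$
from which one step of the recursion leads to $\kappa_n$.

Define a probability vector $\pi$ and a kernel $\kappa_{n-1}\in\mathcal K_{n-1}$ by
\begin{align}
\pi(j)=\frac{w_n(n,j)}{A_n(n,n)} , \qquad
\kappa_{n-1}(\cdot,j)=\kappa_n(\cdot,j)+\kappa_n(\cdot,n)\pi(j) , \qquad 0\le j<n .
\end{align}
We have to show that $\pi':=H_{n-1}(n,\cdot)$ equals $\pi$;
the bound $\kappa_n(\cdot,n)\le M_n$ then follows from $\kappa_n\ge0$.
Put $z(k)=\bE_k[\e^{-T_n};T_n<\infty,X(T_n)=n]$.
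The strong Markov property at $T_n$ gives
\begin{align}
H_{n-1}(k,j)=H_n(k,j)+H_n(k,n)\pi(j)+z(k)(\pi'(j)-\pi(j)) .
\end{align}
Insert this into the identity \eqref{eq: first} of order $n-1$ with $i=n$,
and use \eqref{eq: Astable}. We obtain
\begin{align}
(1+q_n)\pi'=(1+q_n)\pi+\Big(\sum_{k\neq n}q_{nk}z(k)\Big)(\pi'-\pi) .
\end{align}
The sum in parentheses is at most $q_n$. Hence $\pi'=\pi$, and the claim is proved.

By the claim, Corollary \ref{free} and \eqref{eq: Astable},
the inverses of the possible sections are exactly the matrices
$A^0-D(\kappa)$, $\kappa\in\mathcal K_n$, where
\begin{align}
D(\kappa)(i,j)=\int_{B_\infty}g_i(y)\kappa(y,j)\,m(\d y) , \quad i,j\in F_n .
\end{align}
The vectors $(\kappa(\cdot,j))_{j\in F_n}$ are restricted only by being non-negative
with sum at most $1$.
They form a convex weak-$*$ compact subset of $L^\infty(B_\infty,m)^n$.
Since $g_i\in L^1(B_\infty,m)$, the set $D(\mathcal K_n)$ is convex and compact.
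Maximizing under the integral sign, we see that its support function at $C$
is the right-hand side of \eqref{eq: support}.
The theorem now follows from the separation theorem for convex sets.
\end{proof}\end{document}
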